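\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\PP{{\mathbf P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Spin on $\GSp_6$ via the Jacquet module]{The unramified Spin integral on $\GSp_6$ via the Jacquet module}
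\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pollack and Shah that a local integral attached to a non-unique model on $\PGSp_6$ computes the unramified Spin $L$-factor. We move the calculation to the Jacquet module, where it reduces to the vanishing of a linear functional on three vectors. The argument does not use Andrianov's Hecke series of genus three, treats split and inert primes together, and applies over every $p$-adic field with $p$ odd.
\end{abstract}

\maketitle

\section{Introduction}
We give a new proof of the main theorem of Pollack and Shah \cite{ps}, the unramified calculation for their Rankin-Selberg integrals for the Spin $L$-function on $\PGSp_6$. The integral of Bump-Ginzburg \cite{bg} for this $L$-function requires a Whittaker model. The integrals of \cite{ps}, one of which is due to Gan-Gurevich \cite{gg}, unfold instead to a Fourier coefficient of type $(4\ 2)$. The corresponding local model is not unique, so the calculation has to be done for all such models at once.

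The usual tool in this situation is the method of Piatetski-Shapiro and Rallis \cite{psr}, which compares the local integral with a generating series of Hecke operators; see also \cite{bfg,gs}. For $\GSp_6$ this leads to a long computation. The theorem has since been applied to regulators and algebraic cycles on Siegel sixfolds \cite{bclr,clr}, but we know of no proof other than the original one.

\subsection{The local integral}
Let $F$ be a finite extension of $\Q_p$ with $p$ odd. Write $\OO$ for its ring of integers, $\varpi$ for a uniformizer, $q=|\varpi|^{-1}$ for the size of the residue field, and $\zeta(s)=(1-q^{-s})^{-1}$. Fix an additive character $\psi$ of conductor $\OO$ and a unit $D\in\OO^\times$. The \'etale quadratic algebra $L=F\oplus F\sqrt D$ may be split or a field. Its maximal order is $\OO_L=\OO\oplus\OO\sqrt D$, its norm is $N$, and we put $|\ell|=|N(\ell)|$.

Let $G=\GSp_6(F)$ act on column vectors, with ordered symplectic basis $e_1,e_2,e_3,f_2,f_3,f_1$, where $\langle e_i,f_j\rangle=\delta_{ij}$. Write $\nu$ for the similitude, $Z$ for the center, and $K=\GSp_6(\OO)$. Let $U_R\subset G$ be the group of block upper unitriangular matrices with block sizes $1,2,2,1$. As in \cite{ps}, define a character of $U_R$ by
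\[\chi(g)=\psi(g_{12}-Dg_{24}+g_{35}),\]
and for $t\in F^\times$ and $\ell=\ell_1+\ell_2\sqrt D\in L^\times$ put
\[\iota(t,\ell)=\diag(t,\ t\,{}^tm_\ell^{-1},\ m_\ell,\ 1),\qquad m_\ell=\begin{pmatrix}\ell_1&D\ell_2\\ \ell_2&\ell_1\end{pmatrix}.\]

Throughout, $(\pi,V)$ is an irreducible unramified representation of $G$ with trivial central character, $v_0$ spans $V^K$, and $\Lambda:V\to\C$ is any linear functional with $\Lambda(gv)=\chi(g)\Lambda(v)$ for $g\in U_R$. We set $\lambda(g)=\Lambda(gv_0)$.

The integral is taken over $H=\{(g_1,g_2)\in\GL_2(F)\times\GL_2(L):\det g_1=\det g_2\}$. Its embedding in $G$ \cite[\S2.1]{ps} sends $(\diag(t,1),\diag(t\ell^{-1},\ell))$ to $\iota(t,\ell)$, sends $H(\OO)$ into $K$, and sends the upper unitriangular subgroup $N_H$ into $\ker\chi$. Let $f^*(\cdot,s)$ be the right $\GL_2(\OO)$-invariant function on $\GL_2(F)$ with value $\zeta(2s)|a/d|^s$ at $\mm{a}{*}{}{d}$. Haar measures give the integral points volume one. The following are Theorems 1.1 and 1.2 of \cite{ps}, where $F=\Q_p$.

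\begin{theorem}\label{thm:integral}
For every $\Lambda$ as above,
\[\int_{N_HZ\backslash H}f^*(g_1,s)\lambda(g)\,dg=\lambda(1)L(\pi,\Spin,s).\]
\end{theorem}

\begin{theorem}\label{thm:main}
For every $\Lambda$ as above,
\[\zeta(2s)\sum_{|t|\le|\ell|\le1}|t|^{s-3}|\ell|^2\lambda(\iota(t,\ell))=\lambda(1)L(\pi,\Spin,s),\]
where $t\in F^\times/\OO^\times$ and $\ell\in L^\times/\OO_L^\times$.
\end{theorem}

Only finitely many nonzero terms share a given value of $|t|$. As in \cite{ps}, we collect these terms and prove an identity of power series in $X=q^{-s}$. The series then converge for $\mathrm{Re}(s)\gg0$, since the right side is rational. When $\lambda$ is bounded, as it is when it comes from a cusp form, the sum and integral converge absolutely for $\mathrm{Re}(s)>3$ by (\ref{eqn:Sigma}) below.

\subsection{Overview of proof}
The proof in \cite{ps} starts from Andrianov's summation of the Hecke series of genus three \cite{a67}, whose numerator is a polynomial of degree six with Hecke operators as coefficients. It evaluates the series against $\lambda$ by classifying the integral matrices that contribute, applies the numerator to the sum in Theorem \ref{thm:main}, and compares the results, separately for split and inert primes. We need none of these steps.

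Let $\Sigma(X)$ be the sum in Theorem \ref{thm:main}, without the zeta factor, and let $v\mapsto\ov v$ be the projection to the Jacquet module $\ov V$ for the Borel subgroup. On $\ov V$ the Spin polynomial is a product $P_+(X)P_-(X)$ of two quartics, according to the sign of the first coordinate of the weights $(\pm\frac12,\pm\frac12,\pm\frac12)$. Although $\Lambda$ does not factor through $\ov V$, on a large subspace of $V$ it agrees with a functional $\Phi$ that does. We prove
\begin{equation}\label{eqn:plan}
\Sigma(X)=\Phi\big(P_+(X)^{-1}\ov v_0\big)\qquad\text{and}\qquad\Phi\big(P_-(X)\ov v_0\big)=(1-X^2)\lambda(1).
\end{equation}
Since $P_+P_-$ acts on $\ov v_0$ by $L(\pi,\Spin,s)^{-1}$, the theorem follows. The first identity is a count of cosets in $\GSp_4$. The second comes from the support of $\lambda$ and one character sum over the residue field.

Besides the Iwasawa and Iwahori decompositions, we quote two general results: the Satake isomorphism, and the invertibility of the standard basis elements of the Iwahori-Hecke algebra. Several of the ideas are older. Factoring a Hecke polynomial along a parabolic subgroup goes back to Andrianov \cite{a74} and Gritsenko \cite{gritsenko}; see also \cite{heyer}. The passage between Iwahori-fixed vectors and the Jacquet module is due to Borel \cite{borel} and Casselman \cite{casselman}. The count in Section \ref{sec:plus} is a form of Shimura's summation of the Hecke series of genus two \cite{shimura} and of its use for the Spin $L$-function of $\GSp_4$; compare \cite{a74,psKS}. What we add is the comparison of $\Lambda$ with $\Phi$ and the argument of Section \ref{sec:minus}.

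\subsection{Applications}
The global results of \cite{ps} depend on Sections 3 and 4 of that paper only through Theorem \ref{thm:main}, so the proof below can replace those two sections. We do not revisit the unfolding or the ramified and Archimedean places. The restriction to the ground field $\Q$ in \cite{ps} came from the use of \cite{a67}, and that obstacle is removed here.

\subsection{Outline}
Section \ref{sec:local} restricts the support of $\lambda$, reduces Theorem \ref{thm:integral} to Theorem \ref{thm:main}, and constructs $\Phi$. Sections \ref{sec:plus} and \ref{sec:minus} prove the two identities in (\ref{eqn:plan}).

\section{Local constructions}\label{sec:local}
\subsection{Groups and embeddings}
Let $W=F^4$ be the span of $e_2,e_3,f_2,f_3$, and put $G_4=\GSp(W)$ and $K_4=\GSp_4(\OO)$. Embed $G_4$ in $G$ by $j(h)=\diag(\nu(h),h,1)$. For $t\in F^\times$, $y\in\GL_2(F)$, and $b$ in the space $\Sym_2(F)$ of symmetric matrices, define elements of $G_4$ by
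\[m(t,y)=\begin{pmatrix}t\,{}^ty^{-1}&\\&y\end{pmatrix},\qquad u(b)=\begin{pmatrix}1_2&b\\&1_2\end{pmatrix}.\]
Thus $\iota(t,\ell)=j(m(t,m_\ell))$. For $\xi\in W$ and $c\in F$, let $n(\xi,c)\in G$ be given by
\[e_1\mapsto e_1,\qquad\eta\mapsto\eta+\langle\xi,\eta\rangle e_1\quad(\eta\in W),\qquad f_1\mapsto f_1+\xi+ce_1.\]
The group $U_R$ consists of the products $n(\xi,c)j(u(b))$, and
\[\chi\big(n(\xi,c)j(u(b))\big)=\psi(\langle\xi,e_2\rangle)\,\psi(\tr Tb),\qquad T=\diag(-D,1).\]
Finally, put $z=\diag(\varpi,1_4,\varpi^{-1})$. It acts on $V$ in the same way as $j(\varpi1_4)=\varpi z$. We have
\begin{equation}\label{eqn:conj}
j(h)n(\xi,c)j(h)^{-1}=n(h\xi,\nu(h)c),\qquad z^{-1}n(\xi,c)z=n(\varpi^{-1}\xi,\varpi^{-2}c).
\end{equation}

\subsection{The support of $\lambda$}
The second part of the next lemma also appears in \cite[Lemma 2.6]{ps}.

\begin{lemma}\label{lem:support}
If $h\in G_4$ and $\lambda(j(h))\ne0$, then $\nu(h)\in\OO$. If $\lambda(\iota(t,\ell))\ne0$, then $\ell\in\OO_L$ and $|t|\le|\ell|$.
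\end{lemma}
\begin{proof}
By the Iwasawa decomposition we may take $h=m(t,y)$. If $\lambda(j(h))\neq0$, then $\chi$ is trivial on $j(h)(U_R\cap K)j(h)^{-1}$. Applied to the elements $n(\xi,0)$, this says that the top row $y_1$ of $y$ is integral. Applied to the elements $j(u(b))$, it says that
\[t\tr(T\,{}^ty^{-1}by^{-1})\in\OO\qquad\text{for all }b\in\Sym_2(\OO).\]
Take $b={}^ty_1y_1$. Since $y_1y^{-1}=(1,0)$, we get $-Dt\in\OO$, which is the first claim. If $y=m_\ell$, the integrality of $y_1$ means that $\ell\in\OO_L$. Also $m_\ell T\,{}^tm_\ell=N(\ell)T$, so the displayed condition gives $t/N(\ell)\in\OO$.
\end{proof}

The modulus character of the Borel subgroup of $H$ takes the value $|t|\cdot|N(t\ell^{-2})|=|t|^3|\ell|^{-2}$ at $\iota(t,\ell)$. By the Iwasawa decomposition of $H$ and Lemma \ref{lem:support}, the left sides of Theorems \ref{thm:integral} and \ref{thm:main} therefore both equal $\zeta(2s)\Sigma(X)$, where
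\begin{equation}\label{eqn:Sigma}
\Sigma(X)=\sum_{k\ge0}\ \sum_{\ell\in(\OO_L\cap L^\times)/\OO_L^\times}q^{3k+\val N(\ell)}\,\lambda\big(\iota(\varpi^kN(\ell),\ell)\big)\,X^{k+\val N(\ell)}.
\end{equation}

\subsection{The Jacquet module}
Let $B=AU_B$ be the Borel subgroup fixing the flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset\langle e_1,e_2,e_3\rangle$, with $A$ the diagonal torus and $U_B\supset U_R$ the unipotent radical. Let $\ov V$ be the space of $U_B$-coinvariants of $V$.

For $a\in A$ with $ae_i=a_ie_i$, put $\gamma_i=\val a_i-\frac12\val\nu(a)$, and write $x^\gamma=x_1^{\gamma_1}x_2^{\gamma_2}x_3^{\gamma_3}$ for the class of $a$ in the group algebra $\mathcal A=\C[A/ZA(\OO)]$. We let $\mathcal A$ act on the $A(\OO)$-fixed vectors of $\ov V$ with the usual normalization:
\begin{equation}\label{eqn:action}
\ov{av}=\delta_B^{1/2}(a)\,x^\gamma\,\ov v,\qquad\delta_B^{1/2}(a)=q^{-3\gamma_1-2\gamma_2-\gamma_3}.
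\end{equation}
In particular, $z^{-1}$ acts as $q^3x_1^{-1}$. The Weyl group acts on $\mathcal A$ by permuting and inverting the $x_i$.

Let $\mu$ be an unramified character of $A/Z$ such that $\pi$ is a subquotient of $\Ind_B^G(\delta_B^{1/2}\mu)$, the induction being unnormalized, and extend $\mu$ linearly to $\mathcal A$. By definition,
\[L(\pi,\Spin,s)^{-1}=\mu\big(P_+(X)P_-(X)\big),\qquad P_\pm(X)=\prod_{\epsilon_2,\epsilon_3\in\{1,-1\}}\big(1-x_1^{\pm1/2}x_2^{\epsilon_2/2}x_3^{\epsilon_3/2}X\big).\]

The Satake transform sends a double coset $KgK=\coprod_\beta u_\beta a_\beta K$, with $u_\beta\in U_B$ and $a_\beta\in A$, to $\sum_\beta\delta_B^{1/2}(a_\beta)x^{\gamma(a_\beta)}$. It is an isomorphism from the spherical Hecke algebra of $G/Z$ onto the Weyl invariants of $\mathcal A$, and the operator with transform $\theta$ acts on $v_0$ by $\mu(\theta)$; see \cite{satake} or \cite[\S4]{cartier}. Projecting this eigenvalue equation to $\ov V$ gives
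\begin{equation}\label{eqn:satake}
\theta\,\ov v_0=\mu(\theta)\,\ov v_0\qquad\text{for all Weyl-invariant }\theta\in\mathcal A.
\end{equation}

\subsection{The functional $\Phi$}
Write $\Av_\Gamma$ for averaging over a compact group $\Gamma$. If $\Gamma=\Gamma_1\Gamma_2$ is a product of closed subgroups and $\Gamma_2$ fixes $v$, then $\Av_\Gamma v=\Av_{\Gamma_1}v$.

Let $I\subset K$ be the Iwahori subgroup of elements that reduce modulo $\varpi$ into the \emph{opposite} Borel subgroup ${}^tB$. The following lemma of Borel and Casselman is usually stated for the Iwahori subgroup attached to $B$, so we recall the standard argument.

\begin{lemma}\label{lem:inj}
The projection $V^I\to\ov V$ is injective.
\end{lemma}
\begin{proof}
Let $v\in V^I$ with $\ov v=0$. Write $I=I^+I^-$, where $I^+=I\cap U_B$ and $I^-=I\cap{}^tB$. Take $a\in A$ with $\gamma_1>\gamma_2>\gamma_3>0$. Then $a^{-1}I^-a\subset I^-$, so $I^-$ fixes $av$, and
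\[\Av_I(av)=\Av_{I^+}(av)=a\Av_{a^{-1}I^+a}v.\]
Now $v$ is a finite sum of vectors $gv'-v'$ with $g\in U_B$. After replacing $a$ by a large power, all these $g$ lie in $a^{-1}I^+a$, and so $\Av_I(av)=0$. But the characteristic function of every double coset $IaI$ is invertible in the Iwahori-Hecke algebra of $G/Z$ \cite[\S3]{im}. Hence $v=0$.
\end{proof}

Let $K_f$ be the stabilizer in $K$ of the line $Ff_1$.

\begin{proposition}\label{prop:Phi}
There is a linear functional $\Phi$ on $\ov V$ such that $\Lambda(z^{-1}v)=\Phi(\ov{z^{-1}v})$ for all $v\in V^{K_f}$.
\end{proposition}
\begin{proof}
Since $z$ acts invertibly on $\ov V$, it suffices to show that $\Lambda(z^{-1}v)=0$ when $v\in V^{K_f}$ and $\ov v=0$. Let $J\supset I$ be the stabilizer in $K$ of the line spanned by $f_1$ modulo $\varpi$, and let
\[N_1=\{n(\xi,c):\xi\in\varpi\OO^4,\ c\in\varpi\OO\}.\]
For $g\in J$, the vector $gf_1$ is a unit multiple of an element of $N_1f_1$. Thus $J=N_1K_f$, and $v'=\Av_{N_1}v$ is fixed by $J$. As $N_1\subset U_B$, we have $\ov{v'}=\ov v=0$, so $v'=0$ by Lemma \ref{lem:inj}. By (\ref{eqn:conj}), $\chi$ is trivial on $z^{-1}N_1z$. Therefore $\Lambda(z^{-1}v)=\Lambda(z^{-1}v')=0$.
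\end{proof}

We fix such a $\Phi$. For a finite union $C$ of $K_4$-double cosets in $G_4$, put
\[v_C=\sum_{h\in C/K_4}j(h)v_0.\]

\begin{corollary}\label{cor:Phi}
If $\varpi C\subset M_4(\OO)$, then $\Lambda(v_C)=\Phi(\ov v_C)$. In particular, $\lambda(1)=\Phi(\ov v_0)$.
\end{corollary}
\begin{proof}
We have $v_C=z^{-1}v_{\varpi C}$, so it suffices to check that $K_f$ fixes $v_{\varpi C}$. The group $K_f$ is generated by the unit scalars, by $j(K_4)$, and by the transposes ${}^tn(\xi,c)$ with $\xi$ and $c$ integral. The first two clearly fix $v_{\varpi C}$. The transposes fix each of its terms, because for integral $h$ the element $j(h)^{-1}\,{}^tn(\xi,c)\,j(h)={}^tn({}^th\xi,\nu(h)c)$ lies in $K$.
\end{proof}

\section{Calculation with $P_+$}\label{sec:plus}
In this section we prove the first identity in (\ref{eqn:plan}). Linear maps are applied to power series coefficientwise. Let $C_r$ be the set of $h\in G_4\cap M_4(\OO)$ with $\val\nu(h)=r$, and put
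\[\mathbf v(X)=\sum_{r,e\ge0}q^{2e}\,v_{\varpi^eC_r}\,X^{r+2e}\in V[[X]].\]

\begin{theorem}\label{thm:plus}
We have $\Lambda(\mathbf v(X))=\Sigma(X)$ and $\ov{\mathbf v(X)}=P_+(X)^{-1}\ov v_0$. Consequently,
\[\Sigma(X)=\Phi\big(P_+(X)^{-1}\ov v_0\big).\]
\end{theorem}

Both formulas are read off from one list of cosets. For $y\in\GL_2(F)\cap M_2(\OO)$ and $i,k\ge0$, set
\[d(y)=\val\det y,\qquad S_y=\{b\in\Sym_2(F):by\in M_2(\OO)\},\qquad m_{i,k}(y)=m(\varpi^{i+k}\det y,\varpi^iy).\]
Call $y$ \emph{primitive} if $y\notin\varpi M_2(\OO)$.

\begin{lemma}\label{lem:cosets}
\leavevmode
\begin{enumerate}
\item[(a)] The set $G_4\cap M_4(\OO)$ is the disjoint union of the cosets $u(b)m_{i,k}(y)K_4$. Here $i,k\ge0$, the matrix $y$ is primitive and taken modulo $\GL_2(\OO)$ on the right, and $b$ runs over $\varpi^{-i}S_y$ modulo a subgroup of index $q^{3k+d(y)}$.
\item[(b)] For primitive $y$, the character $\psi(\tr Tb)$ is trivial on $\varpi^{-i}S_y$ if and only if $i=0$ and $y\in m_\ell\GL_2(\OO)$ for some $\ell\in\OO_L$. This $\ell$ is unique modulo $\OO_L^\times$.
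\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every coset in $G_4/K_4$ has the form $u(b)m(t,y')K_4$, with $t$ unique modulo $\OO^\times$, with $y'$ unique modulo $\GL_2(\OO)$, and with $b$ unique modulo the subgroup $t\,{}^ty'^{-1}\Sym_2(\OO)y'^{-1}$. The coset is integral exactly when $y'$, $ty'^{-1}$, and $by'$ are integral. We may take $y'=\varpi^iy$ with $y=\kappa\diag(\varpi^d,1)$, where $\kappa\in\GL_2(\OO)$ and $d\ge0$. The three conditions then say that $i\ge0$, that $\val t=i+d+k$ with $k\ge0$, and that $b\in\varpi^{-i}S_y$. Use the entries $(b'_{11},b'_{12},b'_{22})$ of $b'=\varpi^i\,{}^t\kappa b\kappa$ as coordinates. Then $\varpi^{-i}S_y$ and the subgroup become
\[\varpi^{-d}\OO\times\OO\times\OO\qquad\text{and}\qquad\varpi^{k-d}\OO\times\varpi^k\OO\times\varpi^{k+d}\OO,\]
so the index is $q^{3k+d}$.

(b) If $i>0$, the character is already nontrivial on $\varpi^{-1}\Sym_2(\OO)\subset\varpi^{-i}S_y$. Let $i=0$. Identify $\OO^2$ with $\OO_L$ using the basis $1,\sqrt D$, so that $m_\ell$ is multiplication by $\ell$. Let $\alpha={}^t(\alpha_1,\alpha_2)$ be the second column of $\kappa$. The top row of $\kappa^{-1}$ is a unit multiple of $\rho=(\alpha_2,-\alpha_1)$, whence
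\[S_y=\Sym_2(\OO)+\varpi^{-d}\OO\cdot{}^t\rho\rho,\qquad y\OO^2=\OO\alpha+\varpi^d\OO^2=\{\beta\in\OO^2:\rho\beta\in\varpi^d\OO\}.\]
Now $\tr(T\,{}^t\rho\rho)=\alpha_1^2-D\alpha_2^2=-\rho\cdot(\sqrt D\alpha)$. So the character is trivial on $S_y$ exactly when $\sqrt D\alpha\in y\OO^2$, that is, when $y\OO^2$ is an ideal of $\OO_L$. All ideals of $\OO_L$ are principal, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plus}]
We have $\varpi^em_{i,k}(y)=m_{i,k}(\varpi^ey)$ and $d(\varpi^ey)=d(y)+2e$. By Lemma \ref{lem:cosets}(a), $\mathbf v(X)$ is the sum, over $e,i,k\geq0$ and primitive $y$, of
\begin{equation}\label{eqn:block}
q^{2e}X^{i+k+d(\varpi^ey)}\sum_bj\big(u(b)m_{i,k}(\varpi^ey)\big)v_0.
\end{equation}
The number of terms in this sum, multiplied by $q^{2e}$, is $q^{3k+d(\varpi^ey)}$. As $e$ and $y$ vary, $\varpi^ey$ runs over all nonsingular integral matrices modulo $\GL_2(\OO)$.

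The vector (\ref{eqn:block}) is fixed by $j(u(\varpi^{-i}S_y))$. By Lemma \ref{lem:cosets}(b), $\Lambda$ kills it unless $i=0$ and $\varpi^ey\in m_\ell\GL_2(\OO)$ for some $\ell\in\OO_L$. In that case $\Lambda$ takes it to the term of (\ref{eqn:Sigma}) indexed by $k$ and $\ell$. This proves the first formula.

In $\ov V$ the elements $j(u(b))$ act trivially, so
\[\ov{\mathbf v(X)}=\sum_{i,k\ge0}\sum_yq^{3k+d(y)}X^{i+k+d(y)}\,\ov{j(m_{i,k}(y))v_0},\]
where $y$ is now integral but not necessarily primitive. Take the representatives $y=\mm{\varpi^{d_1}}{0}{*}{\varpi^{d_2}}$, of which there are $q^{d_2}$ for each $d_1,d_2\ge0$. Then $j(m_{i,k}(y))\in U_Ba$, where $a\in A$ has exponent
\[\gamma=\tfrac i2(1,-1,-1)+\tfrac k2(1,1,1)+\tfrac{d_1}2(1,-1,1)+\tfrac{d_2}2(1,1,-1).\]
By (\ref{eqn:action}), $\delta_B^{1/2}(a)=q^{-3k-d_1-2d_2}$. All the powers of $q$ cancel, leaving
\[\ov{\mathbf v(X)}=\sum_{i,k,d_1,d_2\ge0}X^{i+k+d_1+d_2}x^\gamma\,\ov v_0=P_+(X)^{-1}\ov v_0.\]
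The last assertion follows from Corollary \ref{cor:Phi}.
\end{proof}

\section{Calculation with $P_-$}\label{sec:minus}
It remains to prove the second identity in (\ref{eqn:plan}). Put
\[\sigma=x_1^{1/2}\big(x_2^{1/2}+x_2^{-1/2}\big)\big(x_3^{1/2}+x_3^{-1/2}\big)\in\mathcal A.\]

\subsection{Two vanishing lemmas}

\begin{lemma}\label{lem:van1}
We have $\Phi(x_1^{-1}\ov v_0)=\Phi(x_1^{-1}\sigma\ov v_0)=0$.
\end{lemma}
\begin{proof}
The coefficients of $1$ and $X$ in Theorem \ref{thm:plus} give $\ov v_{C_0}=\ov v_0$ and $\ov v_{C_1}=\sigma\ov v_0$. By Corollary \ref{cor:Phi},
\[q^3\Phi(x_1^{-1}\ov v_{C_r})=\Lambda(v_{\varpi^{-1}C_r}).\]
The elements of $\varpi^{-1}C_r$ have similitude of valuation $r-2$. For $r=0,1$ the right side therefore vanishes by Lemma \ref{lem:support}.
\end{proof}

\begin{lemma}\label{lem:van2}
We have $\Phi(x_1^{-2}\ov v_0)=0$.
\end{lemma}
\begin{proof}
We construct a vector $w'\in V^{K_f}$ such that
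\begin{equation}\label{eqn:w}
\Lambda(z^{-1}w')=0\qquad\text{and}\qquad\ov{w'}\in-q^2x_1^{-1}\ov v_0+\C\,\ov v_0.
\end{equation}
Proposition \ref{prop:Phi} then gives $\Phi(x_1^{-1}\ov{w'})=0$, and Lemma \ref{lem:van1} finishes the proof.

Let $\PP$ be the projective space of lines in $(\OO/\varpi)^6$, whose points we represent by vectors $\eta\in\OO^6\smallsetminus\varpi\OO^6$. The lattice $\LL_\eta=\OO^6+\varpi^{-1}\OO\eta$ has dual $\LL_\eta^\vee=\{\beta\in\OO^6:\langle\beta,\eta\rangle\in\varpi\OO\}$. The self-dual lattices inside $\LL_\eta$ contain $\LL_\eta^\vee$, and they correspond to the $q+1$ lines in $\LL_\eta/\LL_\eta^\vee\cong(\OO/\varpi)^2$. Write each of them as $g\OO^6$ with $g\in G$, and let $w(\eta)$ be the sum of the $q+1$ vectors $gv_0$. Then $gw(\eta)=w(g\eta)$ for $g\in K$, and
\begin{equation}\label{eqn:we1}
w(e_1)=z^{-1}v_0+\sum_{c\in\OO/\varpi}n(0,\varpi^{-1}c)v_0.
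\end{equation}
Let $\PP'\subset\PP$ be the hyperplane orthogonal to $f_1$. Its points are those represented by vectors in $W$, together with the points $f_1+\xi$ for $\xi\in(\OO/\varpi)^4$. We set
\[w'=\sum_{\eta\in\PP'}w(\eta).\]
This vector is fixed by $K_f$, since $K_f$ preserves $\PP'$.

We check the first condition in (\ref{eqn:w}). If $\eta\in W$, each self-dual lattice in $\LL_\eta$ contains $e_1$ and $f_1$. It is thus the sum of $\OO e_1\oplus\OO f_1$ and a self-dual lattice in $W$, and so equals $j(h)\OO^6$ with $\nu(h)=1$. Since $\lambda(z^{-1}j(h))=\lambda(j(\varpi^{-1}h))=0$ by Lemma \ref{lem:support}, we get $\Lambda(z^{-1}w(\eta))=0$. At the remaining points $w(f_1+\xi)=n(\xi,0)w(f_1)$, so by (\ref{eqn:conj}) they contribute
\[\Lambda(z^{-1}w(f_1))\sum_{\xi\in(\OO/\varpi)^4}\psi\big(\varpi^{-1}\langle\xi,e_2\rangle\big)=0.\]

For the second condition, project from the point $e_1\notin\PP'$. The set $\PP\smallsetminus\{e_1\}$ is the disjoint union, over $\eta\in\PP'$, of the $q$-element sets $\{\eta+ce_1:c\in\OO/\varpi\}$. Each $\eta+ce_1$ is the image of $\eta$ under an element of $U_B\cap K$. Indeed, if $\eta=f_1+\xi$ we use $n(0,c)$, and if $\eta\in W$ we use $n(\xi,0)$ for an integral $\xi$ with $\langle\xi,\eta\rangle=c$. Hence $\ov{w(\eta+ce_1)}=\ov{w(\eta)}$. With (\ref{eqn:we1}) this gives
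\[\sum_{\eta\in\PP}\ov{w(\eta)}=\ov{w(e_1)}+q\,\ov{w'}=q^3x_1^{-1}\ov v_0+q\,\ov v_0+q\,\ov{w'}.\]
But $\sum_{\eta\in\PP}w(\eta)$ is fixed by $K$, so it is a multiple of $v_0$. This proves (\ref{eqn:w}).
\end{proof}

\subsection{Final computation}

\begin{theorem}\label{thm:minus}
We have $\Phi\big(P_-(X)\ov v_0\big)=(1-X^2)\lambda(1)$.
\end{theorem}
\begin{proof}
Expanding the product gives
\[P_-(X)=1-x_1^{-1}\sigma X+x_1^{-1}\big(2+x_2+x_2^{-1}+x_3+x_3^{-1}\big)X^2-x_1^{-2}\sigma X^3+x_1^{-2}X^4.\]
In terms of the Weyl-invariant elements $\theta_1=(1+x_1^{-1})\sigma$ and $\theta_2=2+\sum_{i=1}^3(x_i+x_i^{-1})$, this is
\[P_-(X)=(1-X^2)+x_1^{-1}(\theta_2X^2-\theta_1X^3)-x_1^{-1}\sigma(X-X^3)-x_1^{-2}(X^2-X^4).\]
Apply both sides to $\ov v_0$, on which $\theta_1$ and $\theta_2$ act by scalars by (\ref{eqn:satake}). By Lemmas \ref{lem:van1} and \ref{lem:van2}, $\Phi$ kills the last three terms. The first gives $(1-X^2)\lambda(1)$ by Corollary \ref{cor:Phi}.
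\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:integral} and \ref{thm:main}]
The coefficients of $P_+P_-$ are Weyl-invariant, so (\ref{eqn:satake}) gives $P_+(X)P_-(X)\ov v_0=L(\pi,\Spin,s)^{-1}\ov v_0$. By Theorems \ref{thm:plus} and \ref{thm:minus},
\[\Sigma(X)=\Phi\big(P_+(X)^{-1}\ov v_0\big)=L(\pi,\Spin,s)\,\Phi\big(P_-(X)\ov v_0\big)=(1-X^2)\lambda(1)L(\pi,\Spin,s).\]
Since $\zeta(2s)=(1-X^2)^{-1}$, both theorems follow.
\end{proof}

\end{document}
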